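\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that the Simons cone minimizes\\ the fractional perimeter for $s$ close to $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Novaga and Paolini that the Simons cone in $\R^8$ minimizes the fractional perimeter for $s$ close to $1$. We calibrate with a homogeneous function of degree $7/2$ instead of the usual quartic. The sign of the fractional mean curvature of its level sets then follows from the symmetry of the cone, Taylor's formula and a crude tail bound.
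\end{abstract}

\section{Introduction}

For $x=(X,Y)\in\R^4\times\R^4$ let
\[
 Q(x)=|X|^2-|Y|^2,\qquad C=\{Q\le0\}.
\]
The boundary of $C$ is the Simons cone. For $0<s<1$, the fractional perimeter \cite{CRS} of a measurable set $E$ in an open set $\Omega\subset\R^8$ is
\begin{equation}\label{eq:per}
 P_s(E,\Omega)=\frac12\iint_{(\R^8\times\R^8)\setminus(\Omega^c\times\Omega^c)}
 \frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{8+s}}\,dx\,dy .
\end{equation}

\begin{theorem}
There are $s_0\in(0,1)$ and $c>0$ such that, for every $s\in(s_0,1)$, every bounded open set $\Omega\subset\R^8$ and every measurable set $F$ with $F\triangle C\subset\Omega$,
\begin{equation}\label{eq:main}
 P_s(F,\Omega)\ \ge\ P_s(C,\Omega)+\frac{c}{1-s}\int_{F\triangle C}\frac{|Q(x)|}{|x|^{2+s}}\,dx .
\end{equation}
In particular, $P_s(C,\Omega)\le P_s(F,\Omega)$.
\end{theorem}

\paragraph{Known results.}
Bombieri, De Giorgi and Giusti \cite{BDG} proved that $C$ minimizes the classical perimeter. De Philippis and Paolini \cite{DP} gave a short proof using the level sets of the quartic $|X|^4-|Y|^4=|x|^2Q(x)$.

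Fractional minimality for $s$ close to $1$ is due to Novaga and Paolini \cite[Theorem~1.1]{NP}. They determine the sign of the fractional mean curvature of the quartic level sets. To do so they use a Gaussian representation, an exact first variation in terms of Bessel functions, and separate remainder estimates at bounded and at large Gaussian scales.

The strongest known result is due to del Pino and Wei \cite[Theorem~1.1]{dPW}, who prove minimality for every $s\in(0,1)$. They obtain \eqref{eq:main} with $|\Sph^7|/200$ in place of $c/(1-s)$. They use the same quartic and bound the curvature of its level sets by explicit estimates in two regions: signed volumes of balls where $0<Q/|x|^2\le1/2$, and Gaussian kernels where $Q/|x|^2\ge1/2$.

\paragraph{What is new.}
Our contribution is the proof. It rests on the observation that, for $s$ near $1$, the difficulty comes from the choice of the quartic. At a unit vector $x$ with $Q(x)=t$, the level set of $|x|^pQ(x)$, $p\ge0$, has classical mean curvature
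\[
 \frac{4(p-1)(2-p)\,t+p(p+4)(7p+2)\,t^3}{\bigl(4+p(p+4)t^2\bigr)^{3/2}} .
\]
(We need only the case $p=3/2$, which is computed in Lemma~\ref{lem:classical}.) The nonlocal corrections to this quantity vanish on the cone by symmetry, and are $O(t)$. For the quartic, $p=2$, the classical term is only of order $t^3$, so the sign of the corrections has to be found. For $p=3/2$ the classical term is of order $t$ and enters with weight $1/(1-s)$, so any $O(t)$ bound on the corrections suffices.

The proof therefore needs no integral transform, no special function and no explicit bound for a nonlocal integral. It uses only calculus and the standard convergence theorems. It gives \cite[Theorem~1.1]{NP} in full, together with a remainder that survives the usual normalization by $1-s$. As in \cite{NP}, we do not compute $s_0$, and we do not recover the full range of $s$ in \cite{dPW}.

\paragraph{Credit for the ingredients.}
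The calibration argument in Section~\ref{sec:proof} is due to Cabr\'e \cite{Cabre} and Pagliari \cite{Pagliari}, and is also used in \cite{NP,dPW,Pal}. Stationarity of the cone by symmetry was observed in \cite{DdPW}. Quantitative sub-calibrations for the classical perimeter are studied by De Philippis and Maggi \cite{DM} and by Liu \cite{Liu}, who uses a function of degree $7/2$ for the $(3,5)$ Lawson cone. First-order control of the fractional curvature in the angle from the cone also appears in \cite[Section~2]{Pal}, for $s\to0$ in $\R^7$, and in \cite[Section~5]{dPW}, for barriers for entire graphs.

\section{The curvature of the level sets}

Let
\[
 \Phi(x)=|x|^{3/2}Q(x),
\]
so that $C=\{\Phi\le0\}$. For $r,\eps>0$ define
\begin{align*}
 M(x,r)&=\int_{\Sph^7}\sgn\bigl(\Phi(x+r\omega)-\Phi(x)\bigr)\,d\omega,\\
 H_\eps(x)&=\int_{|y-x|>\eps}\frac{\sgn(\Phi(y)-\Phi(x))}{|y-x|^{8+s}}\,dy
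 =\int_\eps^\infty \frac{M(x,r)}{r^{1+s}}\,dr .
\end{align*}
Thus $H_\eps(x)$ is the truncated fractional mean curvature of the level set of $\Phi$ through $x$.

Both $M$ and $H_\eps$ are invariant under $O(4)\times O(4)$ and change sign when $X$ and $Y$ are exchanged. Moreover, $H_\eps(\lambda x)=\lambda^{-s}H_{\eps/\lambda}(x)$ for $\lambda>0$. So it is enough to fix a unit vector $e\in\R^4$ and study the points
\[
 x_\theta=\bigl(\cos(\tfrac\pi4-\theta)\,e,\ \sin(\tfrac\pi4-\theta)\,e\bigr),
 \qquad 0\le\theta\le\tfrac\pi4 .
\]
The point $x_0$ lies on the cone and is fixed by the exchange. Hence
\begin{equation}\label{eq:sym}
 M(x_0,r)=0\qquad\text{for all }r>0 .
\end{equation}
Put $t=\Phi(x_\theta)=Q(x_\theta)=\sin2\theta$, and note that $\theta\le t\le2\theta$. For $y\ne0$, the difference $\Phi(y)-\Phi(x_\theta)$ has the same sign as
\[
 f_\theta(y)=Q(y)-t|y|^{-3/2}.
\]
Let $v=\nabla f_\theta(x_\theta)$ and $A=D^2f_\theta(x_\theta)$.

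\begin{lemma}[Classical mean curvature]\label{lem:classical}
For $0\le\theta\le\pi/4$ we have $|v|\ge2$ and
\[
 \kappa(\theta):=\frac{|v|^2\tr A-Av\cdot v}{|v|^3}\ \ge\ \Bigl(\frac27\Bigr)^3\theta .
\]
\end{lemma}

\begin{proof}
Write $x=x_\theta$ and $J(X,Y)=(X,-Y)$. Then $J^2=I$, $\tr J=0$, $Jx\cdot x=t$, and
\[
 v=2Jx+\tfrac32tx,\qquad A=2J+\tfrac32tI-\tfrac{21}4t\,x\otimes x .
\]
Hence
\[
 |v|^2=4+\tfrac{33}4t^2,\qquad x\cdot v=\tfrac72t,\qquad
 Jv\cdot v=10t+\tfrac94t^3,\qquad \tr A=\tfrac{27}4t ,
\]
and therefore
\[
 |v|^2\tr A=27t+\tfrac{891}{16}t^3,\qquad Av\cdot v=26t-\tfrac{759}{16}t^3 .
\]
The difference is at least $t\ge\theta$, and $2\le|v|\le7/2$.
\end{proof}

\begin{lemma}[Small spheres]\label{lem:near}
There are $\delta\in(0,1)$ and $c_1>0$ such that
\[
 M(x_\theta,r)\ge c_1\theta r\qquad\text{for }0\le\theta\le\pi/4,\quad 0<r\le\delta .
\]
\end{lemma}

\begin{proof}
The unit vector $\nu=v/|v|$ lies in the plane $\Pi$ spanned by $(e,0)$ and $(0,e)$. Its rotation by a right angle in $\Pi$, together with a fixed orthonormal basis of $\Pi^\perp$, is an orthonormal basis of $\nu^\perp$ that depends smoothly on $\theta$. We use it to identify the unit sphere of $\nu^\perp$ with $\Sph^6$, and write
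\[
 \omega=\eta\cos\varphi+\nu\sin\varphi,\qquad
 d\omega=\cos^6\!\varphi\,d\varphi\,d\eta,\qquad \eta\in\Sph^6,\quad|\varphi|\le\tfrac\pi2 .
\]
The function
\[
 G(\theta,r,\eta,\varphi)=\int_0^1\nabla f_\theta(x_\theta+\tau r\omega)\cdot\omega\,d\tau
\]
is smooth for $|r|<1$. Since $f_\theta(x_\theta)=0$, it equals $f_\theta(x_\theta+r\omega)/r$ when $r\ne0$. At $r=0$,
\[
 G=|v|\sin\varphi,\qquad \partial_rG=\tfrac12A\omega\cdot\omega .
\]
By compactness there is $\delta\in(0,1)$ such that, for $|r|\le\delta$, we have $\partial_\varphi G>0$ where $|\varphi|\le\pi/4$, and $\sgn G=\sgn\varphi$ where $|\varphi|\ge\pi/4$. So $G$ has exactly one zero $\varphi=\psi(\theta,r,\eta)$, and $\sgn G=\sgn(\varphi-\psi)$. By the implicit function theorem $\psi$ is smooth, with
\[
 \psi(\theta,0,\eta)=0,\qquad \partial_r\psi(\theta,0,\eta)=-\frac{A\eta\cdot\eta}{2|v|}.
\]
Consequently, for $0<r\le\delta$,
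\[
 M(x_\theta,r)=m(\theta,r):=-2\int_{\Sph^6}\int_0^{\psi(\theta,r,\eta)}\cos^6\!\varphi\,d\varphi\,d\eta .
\]
The function $m$ is smooth on the closed rectangle $[0,\pi/4]\times[0,\delta]$, and $m(\theta,0)=0$. By Lemma~\ref{lem:classical}, there is an absolute constant $c_1>0$ such that
\[
 \partial_rm(\theta,0)=\frac1{|v|}\int_{\Sph^6}A\eta\cdot\eta\,d\eta
 =\frac{|\Sph^6|}{7}\,\frac{\tr A-A\nu\cdot\nu}{|v|}
 =\frac{|\Sph^6|}{7}\,\kappa(\theta)\ge2c_1\theta .
\]

By \eqref{eq:sym}, $m(0,r)=0$ for all $r\in[0,\delta]$, so also $\partial_r^2m(0,r)=0$. Hence $|\partial_r^2m(\theta,r)|\le L\theta$, where $L$ is the maximum of $|\partial_\theta\partial_r^2m|$ on the rectangle. Taylor's formula in $r$ gives
\[
 m(\theta,r)\ge2c_1\theta r-\tfrac12L\theta r^2 .
\]
To finish, decrease $\delta$ so that $L\delta\le2c_1$.
\end{proof}

From now on $\delta$ is fixed. Neither $\delta$ nor $c_1$ depends on $s$, because $M$ does not.

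\begin{lemma}[The tail]\label{lem:far}
There is $c_2>0$ such that $|H_\delta(x_\theta)|\le c_2\theta$ for all $0\le\theta\le\pi/4$ and $0<s<1$.
\end{lemma}

\begin{proof}
Let $z=x_0-x_\theta$, so that $|z|\le\theta<1$. By \eqref{eq:sym}, $H_\delta(x_0)=0$. Translating the variable in that integral and subtracting it, we get
\[
 H_\delta(x_\theta)=\int_{|y-x_\theta|>\delta}
 \frac{\sgn f_\theta(y)-\sgn Q(y+z)}{|y-x_\theta|^{8+s}}\,dy .
\]
Write $y=\rho\omega$ with $\rho>0$ and $\omega\in\Sph^7$. Then
\[
 |f_\theta(y)-Q(y)|\le2\theta\rho^{-3/2},\qquad |Q(y+z)-Q(y)|\le\theta(2\rho+1).
\]
Both bounds are at most $3\theta(\rho+\rho^{-3/2})$. So both signs in the numerator equal $\sgn Q(y)$, and cancel, unless
\begin{equation}\label{eq:band}
 |Q(\omega)|\le3\theta\bigl(\rho^{-1}+\rho^{-7/2}\bigr).
\end{equation}

Below, $\lesssim$ denotes an inequality up to a factor depending only on $\delta$. At the zeros of $Q$ on $\Sph^7$, the gradient $2J\omega$ is nonzero and tangent to the sphere. Hence $\{\omega\in\Sph^7:|Q(\omega)|\le a\}$ has area $\lesssim a$ for every $a\ge0$. On the domain of integration we have $1+\rho\le2+|y-x_\theta|\le3|y-x_\theta|/\delta$, so
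\[
 |y-x_\theta|^{-8-s}\le\delta^{-1}|y-x_\theta|^{-8}\lesssim(1+\rho)^{-8}.
\]
Integrating over the region \eqref{eq:band} in polar coordinates gives
\[
 |H_\delta(x_\theta)|\lesssim\theta\int_0^\infty
 \frac{\rho^{6}+\rho^{7/2}}{(1+\rho)^8}\,d\rho\lesssim\theta. \qedhere
\]
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\paragraph{The sign of the curvature.}
Choose $s_0\in(0,1)$ with $(1-s_0)c_2\le c_1\delta/2$, put $c=c_1\delta/4$, and let $s\in(s_0,1)$. By Lemmas~\ref{lem:near} and~\ref{lem:far},
\[
 \liminf_{\eps\to0}H_\eps(x_\theta)
 \ge c_1\theta\int_0^\delta r^{-s}\,dr-c_2\theta
 \ge\Bigl(\frac{c_1\delta}{1-s}-c_2\Bigr)\theta
 \ge\frac{c}{1-s}\,Q(x_\theta).
\]
Also, $M(x_\theta,r)\ge0$ for $r\le\delta$, and $|M|\le|\Sph^7|$ always. So $H_\eps(x_\theta)\ge-b_s$ for every $\eps>0$, where $b_s=|\Sph^7|\delta^{-s}/s$. By symmetry and scaling, every $x$ with $Q(x)\ne0$ therefore satisfies
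\begin{equation}\label{eq:sign}
 \sgn(Q(x))\,H_\eps(x)\ge-\frac{b_s}{|x|^{s}},\qquad
 \liminf_{\eps\to0}\ \sgn(Q(x))\,H_\eps(x)\ge\frac{c}{1-s}\,\frac{|Q(x)|}{|x|^{2+s}} .
\end{equation}

\paragraph{Calibration.}
Let $\zeta(x,y)=\sgn(\Phi(y)-\Phi(x))$. For every set $E$,
\[
 |\chi_E(x)-\chi_E(y)|\ge\zeta(x,y)\bigl(\chi_E(x)-\chi_E(y)\bigr),
\]
with equality when $E=C=\{\Phi\le0\}$. Let $P_{s,\eps}$ be defined by \eqref{eq:per} with the integral restricted to $|x-y|>\eps$. It is finite because $\Omega$ is bounded.

The function $u=\chi_F-\chi_C$ vanishes outside $F\triangle C\subset\Omega$, and equals $\sgn Q$ almost everywhere on $F\triangle C$. Since $\zeta$ is antisymmetric,
\begin{align*}
 P_{s,\eps}(F,\Omega)-P_{s,\eps}(C,\Omega)
 &\ge\frac12\iint_{|x-y|>\eps}\frac{\zeta(x,y)\,(u(x)-u(y))}{|x-y|^{8+s}}\,dx\,dy\\
 &=\int_{\R^8}u\,H_\eps\,dx=\int_{F\triangle C}\sgn(Q)\,H_\eps\,dx ,
\end{align*}
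where all the integrals converge absolutely. Hence
\[
 P_s(F,\Omega)\ge P_{s,\eps}(C,\Omega)+\int_{F\triangle C}\sgn(Q)\,H_\eps\,dx .
\]
Let $\eps\to0$. The first term on the right increases to $P_s(C,\Omega)$. Fatou's lemma applies to the second, by the first bound in \eqref{eq:sign} and the integrability of $|x|^{-s}$ on $\Omega$. The second bound in \eqref{eq:sign} then gives \eqref{eq:main}. \qed

\begin{remark}
The same proof, with the same $\Phi$, works in $\R^k\times\R^k$ for every $k\ge4$, with $s_0$ and $c$ depending on $k$. In Lemma~\ref{lem:classical} only the trace changes, and it increases: $\tr A=(3k-\frac{21}4)t$. Elsewhere one replaces the dimensions $8,7,6$ by $2k,2k-1,2k-2$. The last integrand in Lemma~\ref{lem:far} becomes $(\rho^{2k-2}+\rho^{2k-9/2})(1+\rho)^{-2k}$, which is still integrable.
\end{remark}

\end{document}
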